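\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbC}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\p}{\partial}
\newcommand{\tR}{\widetilde R}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{expectation}[theorem]{Expectation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{B\"acklund transformations of evolution equations and formal recursion operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

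\begin{abstract}
We prove, for scalar evolution equations of any order $n\ge 2$, that B\"acklund transformations imply integrability. If B\"acklund transformations, for example the iterates of one auto-transformation, produce families of solutions with arbitrarily many parameters, then the equation has formal recursion operators of every precision, with coefficients in finite-dimensional coverings. This follows from a local bound on the number of nonlocal symmetries of a non-integrable equation that is uniform in the covering. For a non-integrable Hamiltonian equation we also bound the number of Wahlquist--Estabrook pseudopotentials.
\end{abstract}


\maketitle

\section{Introduction}

{\it B\"acklund transformations} are correspondences that produce solutions of a PDE from known solutions by integrating ordinary differential equations (see e.g.~\cite{RS02}). We consider them for {\it scalar evolution equations}
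\begin{gather}\label{eq:main}
u_t=F(x,t,u_0,u_1,\ldots,u_n),\qquad u_i:=\frac{\p^iu}{\p x^i},\qquad n\ge 2.
\end{gather}
The standard example is the transformation~\cite{WE73} of the Korteweg--de Vries (KdV) equation $u_t=u_3+6uu_1$. Given a solution $u'$ and a number $\lambda$, one solves the compatible system
$$
w_x=u'+w^2-\lambda,\qquad w_t=w_{xxx}-6w^2w_x+6\lambda w_x,
$$
and obtains a new solution $u=2\lambda-2w^2-u'$. It depends on two parameters, $\lambda$ and the initial value of~$w$. The $k$-th iterate depends on $2k$ parameters, and this is how multi-soliton solutions are built. The general notion, with any finite number of auxiliary variables and any number of derivatives, is formulated in terms of {\it coverings}~\cite{KV89}.

\medskip

A different view of integrability is given by the {\it symmetry approach} (see e.g.~\cite{MSS91}). Let $\ell=\sum_i\frac{\p F}{\p u_i}\p_x^i$ be the linearization of Equation~\eqref{eq:main}. A {\it formal recursion operator} is a pseudo-differential operator $R$ of order $1$ such that
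\begin{gather}\label{eq:recursion}
R_t=[\ell,R].
\end{gather}
Equation~\eqref{eq:recursion} is solved term by term, and each step requires an integration in $x$. The conditions for these integrations to be possible form the standard integrability test. Ibragimov and Shabat showed that the test is passed if there are local symmetries of arbitrarily high order~\cite{IS80}. Svinolupov and Sokolov extended it to operators whose coefficients depend on potentials~\cite{SS90}. Such an extension is needed, since some equations have only finitely many local symmetries but an infinite hierarchy of nonlocal ones (see e.g. the discussion in~\cite[Section~2]{Ser00}).

\medskip

Since the 1970s a B\"acklund transformation of an equation to itself has been regarded as a sign of integrability, and it is natural to ask whether it forces the equation to pass the test. The available evidence is of three kinds. First, there are classifications of transformations of a prescribed form, for example~\cite{MS73,DB76} for Klein--Gordon equations and~\cite{Ryb04} for second order evolution equations. Second, for particular integrable equations one can extract the symmetries and the recursion operator from the known transformation~\cite{RS13,LJ23}. Third, Igonin~\cite{Igo06} and Igonin and Manno~\cite{IM18} obtained necessary conditions for the existence of a transformation of arbitrary order between two given equations. These conditions involve Lie algebras that generalize the prolongation algebras of Wahlquist and Estabrook~\cite{WE75} and have to be computed for the equations in question. As far as we know, no implication from B\"acklund transformations to Equation~\eqref{eq:recursion} has been proved for a general equation~\eqref{eq:main}.

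\begin{remark}
The mere existence of a transformation is not enough. Let $b$ be an arbitrary function of $U=u_x+u^2$ and its $x$-derivatives. The equation $u_t=(bu-\frac12b_x)_x$ implies the closed equation $U_t=-\frac12b_{xxx}+2Ub_x+U_xb$. Hence it has the auto-transformation $u_x+u^2=u'_x+u'^2$ for every~$b$. All iterates of this transformation give the same one-parameter family. What distinguishes the KdV example is that the number of parameters grows.
\end{remark}

In this paper we prove that such growth implies integrability. First, we show that if Equation~\eqref{eq:recursion} cannot be solved to all orders in finite-dimensional coverings, then on some open set the number of independent nonlocal symmetries is bounded by a constant that does not depend on the covering (Theorem~\ref{theorem:symmetries}). We then deduce a bound for the number of parameters in all B\"acklund transformations to the equation (Theorem~\ref{theorem:backlund}) and, in the Hamiltonian case, for the number of pseudopotentials (Theorem~\ref{theorem:hamiltonian}). Nothing is assumed about the form of $F$, the order of the transformations, or the way they change $x$ and~$t$. As an example, we treat the generalized KdV equation. An expectation about pseudopotentials of non-Hamiltonian equations concludes the paper.

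\medskip

The Ibragimov--Shabat argument does not apply here, because the symmetries that come from B\"acklund transformations may all have bounded order. We study instead the first obstruction to solving Equation~\eqref{eq:recursion}. It is a functional that almost all nonlocal symmetries preserve, together with its time derivatives. The Hessians of these derivatives have unbounded order, and the ratio of two of them is an almost invariant operator. This operator allows us to remove the obstruction.


\section{Coverings and formal recursion operators}

In this section we fix the notation and collect the facts about coverings and pseudo-differential operators that will be used later.

\subsection{Coverings}

We work in the complex analytic category. Let $\cE$ be the space with coordinates $x,t,u_0=u,u_1,u_2,\ldots$, where the first $n+3$ coordinates run over a domain on which $F$ is holomorphic. We write $F_i:=\frac{\p F}{\p u_i}$, and similarly $X_i$, $T_i$ for the functions $X$, $T$ below, and we assume that $F_n\ne 0$ as a function. The total derivatives are
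$$
D_x=\frac{\p}{\p x}+\sum_{i\ge0}u_{i+1}\frac{\p}{\p u_i},\qquad D_t=\frac{\p}{\p t}+\sum_{i\ge0}D_x^i(F)\frac{\p}{\p u_i}.
$$
An {\it open set} is always nonempty, connected, and defined by conditions on finitely many coordinates. A {\it function} is a meromorphic function of finitely many coordinates. The word {\it locally} means ``on a suitable smaller open set''.

\begin{definition}[\cite{KV89}]
A {\it covering} of rank $N\ge0$ is an open set $Y\subset\cE\times\mbC^N$, with additional coordinates $w=(w^1,\ldots,w^N)$, together with commuting holomorphic vector fields
$$
\p=D_x+X\cdot\frac{\p}{\p w},\qquad D=D_t+T\cdot\frac{\p}{\p w}.
$$
It {\it lies over} an open set $U\subset\cE$ if its projection is contained in $U$.
\end{definition}

A covering $Y'$ of $Y$ is defined in the same way, and it is again a covering of $\cE$. Open subsets of $Y$ are coverings of $Y$ of rank $0$. Two coverings with overlapping projections have a common covering, namely a component of their fibre product. We denote the fields of functions on $Y$ and~$Y'$ by $K\subset K'$. A function is {\it exact} if it belongs to $\p K$, and $\equiv$ denotes equality modulo the image of~$\p$.

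\medskip

By a {\it constant} we mean a function $c$ with $\p c=0$. The {\it rank} of a family of functions $\varphi_j$ is the dimension of its span over the constants. It equals the rank of the Wronski matrix $(\p^i\varphi_j)$, so it does not change when we pass to a covering.

\subsection{Pseudo-differential operators}

Let $\cP:=K((\p^{-1}))$ be the skew field of pseudo-differential operators. We denote by $\ord A$, $\res A$, and $A^\dagger$ the order of $A$, its coefficient of $\p^{-1}$, and its adjoint. A derivation commuting with $\p$, such as $D$, acts on operators through their coefficients. If $M$ is a left $K[\p]$-module, then $M((\p^{-1}))$ is a $\cP$-bimodule: we regard its elements as operators over the differential ring $K\oplus M$ with $M^2=0$.

\medskip

We use two standard facts. The first is that $\res[A,B]\equiv 0$~\cite{Adl79}. The second is that an operator $A$ of order $k>0$ can be locally written as $A=P^k$ with $\ord P=1$. For any derivation $L$ from $\cP$ to $\cP$ or to $M((\p^{-1}))$, comparison of the leading coefficients gives
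\begin{gather}\label{eq:root}
\ord L(A)-\ord A=\ord L(P)-1.
\end{gather}

\subsection{Contact forms}

For $f\in K$ put $\delta f:=df-\p f\,dx-Df\,dt$. Let $\Omega$ be the $K$-vector space with the basis $\delta w^a$, $\delta u_i$. The fields $\p$ and $D$ act on $\Omega$ by Lie derivatives and commute with~$\delta$. We have $D\delta u=\ell\,\delta u$, where $\ell=\sum F_i\p^i$.

\medskip

The free submodule $K[\p]\delta u\subset\Omega$ has finite codimension over $K$. Therefore, each $\alpha\in\Omega$ satisfies a relation $A\alpha=B\,\delta u$ with $A,B\in K[\p]$, $A\ne0$. The operator $\alpha_*:=A^{-1}B\in\cP$ is called the {\it symbol} of $\alpha$. The map $\alpha\mapsto\alpha_*$ is $K[\p]$-linear and compatible with passing to coverings. Its kernel is the torsion submodule $\Tor\subset\Omega$. Applying $D$ to the defining relation, we get
\begin{gather}\label{eq:symbol}
(D\alpha)_*=D(\alpha_*)+\alpha_*\ell.
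\end{gather}
We put $f_*:=(\delta f)_*$, $\ord\alpha:=\ord\alpha_*$, and $\ord f:=\ord f_*$. Constants have zero symbol. Since $(\p-X_w)w_*=\sum X_i\p^i$, the functions $w^a$ have order less than $q$ if $X$ does not depend on $u_i$ for $i>q$.

\medskip

The module $\Omega/\Tor$ is finitely generated, torsion-free, and of rank one over the Euclidean ring~$K[\p]$. Hence it is free on one generator. We call $Y$ {\it irreducible} if $\Tor=0$. In this case we choose a generator $\xi$ of $\Omega$. The use of this module structure is borrowed from control theory~\cite{Fli90}.

\begin{lemma}\label{lemma:irreducible}
A covering that is not irreducible is locally fibred into coverings of smaller rank. In an irreducible covering the constants are the functions of $t$, and a function $\theta$ with $\delta\theta\in\p\Omega$ is locally exact.
\end{lemma}
\begin{proof}
Let $\xi$ generate $\Omega/\Tor$. The forms $\p^i\xi\wedge\p^j\xi$, $i>j$, are a basis of $\Lambda^2(\Omega/\Tor)$, and $\p$ raises the largest index occurring in a nonzero $2$-form. So this space has no nonzero finite-dimensional $\p$-stable subspace.

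The space $\Tor$ meets $K[\p]\delta u$ trivially, so it is finite-dimensional. It is stable under $\p$ and, by Equation~\eqref{eq:symbol}, under $D$. The map $\Tor\to\Lambda^2(\Omega/\Tor)$, $\alpha\mapsto\delta\alpha$, is $K$-linear and commutes with $\p$, hence it is zero. As $d\alpha=\delta\alpha+dx\wedge\p\alpha+dt\wedge D\alpha$, the Frobenius theorem shows that $\Tor$ is locally spanned by differentials $dc_1,\ldots,dc_r$. The functions $c_i$ are killed by $\p$ and $D$, and they can replace $r$ of the coordinates $w^a$. Their level sets are the required coverings.

Now let $\Tor=0$. If $\p c=0$, then $\delta c=0$, so $c=c(t)$. If $\delta\theta=\p\alpha$, then $\p\delta\alpha=0$, so $\delta\alpha=0$ and locally $\alpha=\delta g$. Then $\theta-\p g$ is a function of $x$ and $t$, which is locally exact.
\end{proof}

Let $Y$ be irreducible. Every form is congruent modulo $\p\Omega$ to $\gamma\xi$ for a unique $\gamma\in K$. For a function $\theta$ define its {\it gradients} $\gamma_k$, $k\ge0$, by $\delta(D^k\theta)\equiv\gamma_k\xi$. Write $D\xi=\ell_1\xi$ with $\ell_1\in K[\p]$, and put $G:=\xi_*$. Then
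\begin{gather}\label{eq:gradients}
\gamma_{k+1}=D\gamma_k+\ell_1^\dagger\gamma_k,\qquad D(G)+G\ell=\ell_1G.
\end{gather}
In particular, $\ell_1=F_n\p^n+\ldots$.

\begin{lemma}\label{lemma:criterion}
A function $\theta$ on an irreducible covering $Y$ is exact in some covering of $Y$ if and only if its gradients are linearly dependent over the constants.
\end{lemma}
\begin{proof}
If the gradients are dependent, then by Lemma~\ref{lemma:irreducible} we locally have $D^q\theta+\sum_{k<q}c_k(t)D^k\theta=\p g$. For $q=0$ we are done. For $q>0$ the equations
$$
\p z_k=D^k\theta,\qquad Dz_k=z_{k+1}\quad(0\le k<q),\qquad\text{where}\quad z_q:=g-\sum_{k<q}c_kz_k,
$$
define a covering in which $\theta=\p z_0$.

Conversely, suppose that $\theta$ is exact in $Y'$. Then $\gamma_k\xi=\p\beta_k$ for some forms $\beta_k\in\Omega'$. The classes of $\beta_k$ in the finite-dimensional space $\Omega'/K'[\p]\xi$ are killed by $\p$, so they are dependent over the constants. If $\sum c_k\beta_k\in K'[\p]\xi$, then $(\sum c_k\gamma_k)\xi\in\p K'[\p]\xi$, whence $\sum c_k\gamma_k=0$.
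\end{proof}

\subsection{Formal recursion operators and symmetries}

Put
$$
\nabla A:=D(A)-[\ell,A],\qquad \nabla'H:=D(H)+H\ell+\ell^\dagger H.
$$
Then $\nabla$ is a derivation, it raises the order by at most $n-1$, and $\nabla'(HA)=\nabla'(H)A+H\nabla A$.

\begin{definition}
A {\it formal recursion operator of precision $m$} is an operator $R$ of order $1$ with $\ord\nabla R\le n-m$. Equation~\eqref{eq:main} is {\it formally integrable} if, for every $m$ and every open set $U\subset\cE$, such an operator exists in some covering over $U$.
\end{definition}

\begin{definition}
A {\it symmetry} in a covering is a function $v$ with $Dv=\ell v$. A {\it cosymmetry} is a function $\gamma$ with $D\gamma+\ell^\dagger\gamma=0$.
\end{definition}

Symmetries in this sense are also called {\it shadows of nonlocal symmetries}. Let $Y'$ be a covering of~$Y$. A $K$-linear map $Z\colon\Omega\to K'$ commuting with $\p$ and $D$ is called a {\it lift}. We abbreviate $Z(\delta f)$ to $Zf$. The function $v=Zu$ is a symmetry. Conversely, every symmetry in $Y'$ has a lift with values in a further covering (cf.~\cite{Kho88}). Indeed, it suffices to adjoin the vector $\zeta=Zw$ satisfying
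$$
\p\zeta=X_w\zeta+\sum X_i\p^iv,\qquad D\zeta=T_w\zeta+\sum T_i\p^iv.
$$
The compatibility condition of this system is the linearization of the identity $DX=\p T$. Taking symbols in the equation $Dv=\ell v$, we obtain
\begin{gather}\label{eq:nabla v}
\nabla(v_*)=Z(\ell).
\end{gather}

\medskip

We will also need the following construction of cosymmetries. Adjoin to a covering a row vector $p$ with $\p p=-pX_w$ and $Dp=-pT_w$, and put
\begin{gather}\label{eq:cosymmetry}
\gamma:=\sum_i(-\p)^i(pX_i).
\end{gather}
Both $\p(p\,\delta w)$ and $D(p\,\delta w)$ lie in $K'[\p]\delta u$, and $\p(p\,\delta w)-\gamma\,\delta u\in\p K'[\p]\delta u$. It follows that $D(\gamma\,\delta u)\in\p K'[\p]\delta u$, so $\gamma$ is a cosymmetry.


\section{Nonlocal symmetries of a non-integrable equation}

This section contains the proof of our main result.

\begin{theorem}\label{theorem:symmetries}
Suppose that the precision of formal recursion operators in coverings over an open set $U\subset\cE$ is bounded. Then there are an open set $U_0\subset U$ and a number $N_0$ such that, in every covering over $U_0$, every family of symmetries has rank at most $N_0$.
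\end{theorem}

\subsection{The obstruction}

Let $m$ be the largest precision attained over $U$. The operator $F_n^{1/n}\p$ shows that $m\ge1$. Choose a covering $Y$ over $U$ of minimal rank that carries a formal recursion operator $R=a\p+\ldots$ of precision $m$. Terms of order at most $1-m$ do not affect the precision, so we can take $R$ to be a finite sum. It can then be restricted to a generic fibre in Lemma~\ref{lemma:irreducible}, and therefore $Y$ is irreducible. Open subsets of $Y$ have the same properties.

\medskip

The vanishing of the coefficient of $\p^n$ in $\nabla R$ means that $F_n=c\,a^n$ with $c=c(t)\ne0$. Since $n\ge2$, it follows that
\begin{gather}\label{eq:leading}
\nabla(g\,a^k\p^k+\ldots)=-nc\,a^{n+k}(\p g)\,\p^{n+k-1}+\ldots,
\end{gather}
where the dots stand for terms of lower order. Define the {\it obstruction} by
$$
\theta:=\res\left(R^{m-n-1}\nabla R\right).
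$$
It is the coefficient of $\p^{n-m}$ in $\nabla R$ multiplied by $a^{m-n-1}$. Adding $g\,a^{1-m}\p^{1-m}$ to $R$ changes $\theta$ by $-nc\,\p g$. By the maximality of $m$,
\begin{gather}\label{eq:not exact}
\text{$\theta$ is not exact in any covering of $Y$.}
\end{gather}
The same is true for the obstruction of any formal recursion operator of precision $m$ on an open subset of $Y$. By Lemma~\ref{lemma:criterion}, the gradients $\gamma_k$ of $\theta$ are linearly independent over the constants.

\subsection{Bounds for the orders}

The first two statements of the next lemma adapt classical arguments of the symmetry approach~\cite{IS80,MSS91} to coverings. The third is a reduction of the kind used in~\cite{Igo06,IM18}.

\begin{lemma}\label{lemma:orders}
After shrinking $Y$, there is a number $m_0\ge1$ such that for every covering $Y'$ of~$Y$ the following holds.
\begin{enumerate}
\item Symmetries in $Y'$ have order at most $m+1$.
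\item Cosymmetries in $Y'$ have order at most $2m_0$.
\item Locally, the coordinates $w$ of $Y'$ over $\cE$ can be chosen so that $X=\p w$ does not depend on $u_i$ for $i>m_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $v$ be a symmetry of order $k\ge2$. By Equation~\eqref{eq:nabla v}, $\ord\nabla(v_*)\le n$. By Equation~\eqref{eq:root}, the root $v_*^{1/k}$ has precision $k-1$. Hence $k\le m+1$.

(2) The coefficients of $\ell^\dagger$ have order at most $2n$. Taking symbols in the equation for a cosymmetry $\gamma$, we get $\ord\nabla'(\gamma_*)\le2n$. Suppose that one covering of $Y$ carries cosymmetries of orders $k'>k>m+n+1$, with symbols $H'$ and $H$. For $A=H^{-1}H'$ we have $H\nabla A=\nabla'H'-\nabla'(H)A$, so $\ord\nabla A\le\ord A+2n-k$. The root of $A$ then has precision $k-n-1>m$, which is impossible.

If some covering of $Y$ has a cosymmetry of order $k>m+n+1$, replace $Y$ by the projection of this covering. Passing to common coverings, we see that no cosymmetry has order greater than $k$.

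(3) Let $u_q$ be the last variable on which $X$ depends, and let $q>m_0$. The functions $w$ and~$p$ in Equation~\eqref{eq:cosymmetry} have order less than $q$, so
$$
\gamma_*=(-1)^qp\,\frac{\p^2X}{\p u_q^2}\,\p^{2q}+\ldots.
$$
By (2), $X=Au_q+B$ with $A$ and $B$ independent of $u_q$. Take as new coordinates $w$ the first integrals of the vector field $\frac{\p}{\p u_{q-1}}+A\cdot\frac{\p}{\p w}$ that coincide with the old ones on a hyperplane $u_{q-1}=\mathrm{const}$. Their $\p$-derivatives do not depend on $u_i$ for $i\ge q$. Repeat this step until $q\le m_0$.
\end{proof}

\subsection{Deformations}

It is convenient to allow symmetries with values in a module.

\begin{definition}
A {\it deformation} is a triple $(M,Z,S)$, where
\begin{itemize}
\item $M$ is a torsion-free left $K[\p]$-module with an operator $D$ that commutes with $\p$ and satisfies the Leibniz rule;
\item $Z\colon\Omega\to M$ is a $K$-linear map commuting with $\p$ and $D$;
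\item $S\in M((\p^{-1}))$ satisfies $\nabla S=Z(\ell)$.
\end{itemize}
\end{definition}

For a deformation and $A,H\in\cP$ put
$$
L(A):=Z(A)-[S,A],\qquad L'(H):=Z(H)+HS+S^\dagger H.
$$
The map $L$ is a derivation. The equation for $S$ gives $L\nabla=\nabla L$, and a direct computation gives
\begin{gather}\label{eq:L prime}
L'(HA)=L'(H)A+HL(A),\qquad L'(A^\dagger H)=L(A)^\dagger H+A^\dagger L'(H).
\end{gather}

\begin{lemma}\label{lemma:deformation}
For any deformation we have $\ord S\le1$, $\ord L(R)\le1-m$, and $Z\theta\in\p M$.
\end{lemma}
\begin{proof}
As $M$ is torsion-free, Equation~\eqref{eq:leading} shows that $\nabla$ raises the order of a nonzero element of $M((\p^{-1}))$ by exactly $n-1$. Hence $\ord S\le1$, and so $L$ does not raise the order. Now $\nabla L(R)=L(\nabla R)$ has order at most $n-m$, which gives $L(R)=g\,a^{1-m}\p^{1-m}+\ldots$ with $g\in M$. Finally,
$$
Z\theta\equiv\res\left(L(R^{m-n-1})\nabla R\right)+\res\left(R^{m-n-1}\nabla L(R)\right).
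$$
The first operator has order at most $-m-1$, so its residue is zero. The second residue is $-nc\,\p g$ by Equation~\eqref{eq:leading}.
\end{proof}

\begin{lemma}\label{lemma:growth}
The orders of the gradients $\gamma_k$ of $\theta$ are unbounded.
\end{lemma}
\begin{proof}
Suppose that they are bounded. We will construct a deformation with $M=\Omega$ and $Z=\mathrm{id}$. Lemma~\ref{lemma:deformation} then gives $\delta\theta\in\p\Omega$, that is $\gamma_0=0$, a contradiction.

Let $V$ be the space of sequences $(\varphi_k)_{k\ge0}$ in $K$ modulo the sequences of finite rank. Let $\p$ act termwise, and put $(D\varphi)_k:=D\varphi_k-\varphi_{k+1}$. The $K[\p]$-module $V$ is torsion-free, because the kernel of a nonzero differential operator is finite-dimensional over the constants. Hence $V$ embeds in $\widehat V:=\cQ\otimes_{K[\p]}V$, where $\cQ\subset\cP$ is the skew field of fractions of $K[\p]$. The class $\iota$ of the sequence $(\gamma_k)$ is nonzero, and $D\iota=-\ell_1^\dagger\iota$ by Equation~\eqref{eq:gradients}.

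Put $\xi_i:=\p^i\xi$. By assumption, the sequence $(\delta\gamma_k)$ defines a finite sum $\eta=\sum\xi_i\otimes h_i\in\Omega\otimes_KV$. Applying $\delta$ to the recursion for $\gamma_k$, we get
\begin{gather}\label{eq:eta}
D\eta+\ell_1^\dagger\eta+\delta(\ell_1^\dagger)\iota=0,
\end{gather}
where $\p$ and $D$ act on the tensor product by the Leibniz rule.

We claim that all $h_i$ lie in $\cQ\iota$. Project Equation~\eqref{eq:eta} to $\Omega\otimes_K(\widehat V/\cQ\iota)$, where the last term disappears, and let $q$ be the largest index with $h_q\notin\cQ\iota$. For even $n$ the coefficient of $\xi_{q+n}$ is $2F_nh_q$. For odd $n$ the contributions of $h_{q-1}$ to the coefficient of $\xi_{q+n-1}$ cancel, and this coefficient is $(g-nF_n\p)h_q$ for some $g\in K$. In both cases $h_q\in\cQ\iota$, which proves the claim.

Write $h_i=C_i\iota$ and put $C:=\sum\xi_iC_i\in\Omega((\p^{-1}))$. Equation~\eqref{eq:eta} becomes
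$$
D(C)-C\ell_1^\dagger+\ell_1^\dagger C+\delta(\ell_1^\dagger)=0.
$$
So $S_1:=-C^\dagger$ satisfies $D(S_1)-[\ell_1,S_1]=\delta(\ell_1)$. This says that $D-\ell_1$ commutes with $\delta-S_1$. By Equation~\eqref{eq:gradients}, $G^{-1}(D-\ell_1)G=D-\ell$. Therefore, $S:=G^{-1}S_1G-G^{-1}\delta(G)$ satisfies $\nabla S=\delta(\ell)$, as required.
\end{proof}

\subsection{Invariance of the Hessians}

We call the operators $H_k:=G^\dagger(\gamma_k)_*$ the {\it Hessians} of $\theta$. By Lemma~\ref{lemma:growth}, their orders are unbounded.

\begin{lemma}\label{lemma:hessian}
There is a number $b$ with the following property. Let $Y'$ be a covering of $Y$, and let $Z\colon\Omega\to K'$ be a $K$-linear map commuting with $\p$ such that $v=Zu$ has order at most $m+1$. If $Z(D^k\theta)\in\p K'$, then
$$
\ord\left(Z(H_k)+H_kv_*+v_*^\dagger H_k\right)\le b.
$$
\end{lemma}
\begin{proof}
Define $\cL\colon\Omega\to\Omega'$ by $\cL(f\delta g):=Zf\,\delta g+f\,\delta Zg$. It commutes with $\p$, and the argument that gave Equation~\eqref{eq:symbol} gives
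\begin{gather}\label{eq:Lie symbol}
(\cL\alpha)_*=Z(\alpha_*)+\alpha_*v_*.
\end{gather}
Write $\xi=\sum f_i\delta g_i$. Choose $j\ge m_0$ exceeding the orders of all $f_i$ and $g_i$ by at least $m+1$. The number $j$ does not depend on $Y'$, $Z$, and $k$. By Equation~\eqref{eq:Lie symbol}, the functions $f_i,g_i,Zf_i,Zg_i$ have order at most $j$.

It suffices to prove the estimate locally, so we use the coordinates from Lemma~\ref{lemma:orders}(3). In these coordinates $\ord w^a<m_0$. Hence the forms of order at most $j$ are exactly the elements of the span $\Omega'_j$ of $\delta w^a,\delta u_0,\ldots,\delta u_j$, and a function of order at most $j$ does not depend on $u_i$ for $i>j$. Define $\Delta\colon\Omega'\to\Omega'\otimes_{K'}\Omega'$ by
$$
\Delta\Big(\sum_z\beta_z\,\delta z\Big):=\sum_z\delta z\otimes\delta\beta_z,
$$
where $z$ runs over the coordinates $w^a$, $u_i$. Put $B:=\Omega'_j\otimes\Omega'_j$. Then $\Delta\xi$ and $\Delta\cL\xi$ lie in $B$. Also, for any form $\beta=\sum\beta_z\delta z$,
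$$
\Delta\p\beta-\p\Delta\beta=\sum_z\beta_z\,\Delta(\delta\p z)\in B,
$$
since only the coordinates $w^a$ contribute to the sum.

Let $\gamma=\gamma_k$. Applying $\cL$ to the congruence $\delta(D^k\theta)\equiv\gamma\xi$, we get $(Z\gamma)\xi+\gamma\cL\xi\in\p\Omega'$. Applying $\Delta$ and using the formula $\Delta(f\alpha)=\alpha\otimes\delta f+f\Delta\alpha$, we obtain
$$
\xi\otimes\delta Z\gamma+\cL\xi\otimes\delta\gamma\in\p(\Omega'\otimes\Omega')+B.
$$
The map $\alpha\otimes\beta\mapsto\alpha_*^\dagger\beta_*$ kills $\p(\Omega'\otimes\Omega')$ and sends $B$ to operators of order at most $2j$. By Equation~\eqref{eq:Lie symbol}, it sends the left-hand side to
$$
G^\dagger\left(Z(\gamma_*)+\gamma_*v_*\right)+\left(Z(G)+Gv_*\right)^\dagger\gamma_*=Z(H_k)+H_kv_*+v_*^\dagger H_k.
$$
Thus we can take $b=2j$.
\end{proof}

\subsection{The universal deformation}

Consider all collections $\sigma$ consisting of a covering $Y_\sigma$ of~$Y$ and finitely many lifts $Z_1,\ldots,Z_{q_\sigma}\colon\Omega\to K_\sigma$. Let
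$$
M:=\Big(\prod_\sigma K_\sigma^{q_\sigma}\Big)\Big/\{\text{families of vectors whose ranks are bounded}\}.
$$
Multiplication by a function and the operator $\p$ do not increase the rank of a vector, and $D$ at most doubles it. So they act on $M$. A nonzero differential operator of order $e$ lowers the rank by at most $e$, so $M$ is torsion-free. The lifts define a map $Z\colon\Omega\to M$. By Lemma~\ref{lemma:orders}(1), the symbols of the symmetries $Z_iu$ define an element $S\in M((\p^{-1}))$. By Equation~\eqref{eq:nabla v}, $(M,Z,S)$ is a deformation. From now on $L$ and $L'$ refer to it.

\medskip

An open subset of $Y$ has its own universal deformation. The module $M$ maps to the corresponding module by forgetting components, compatibly with $Z$ and $S$. Hence upper bounds for $\ord L(A)$ and $\ord L'(H)$ remain true when we shrink $Y$.

\medskip

Suppose that $Zu=0$ in $M$ for $Y$ or for some open subset of it. Then the ranks of families of symmetries in the coverings of this subset are bounded. Theorem~\ref{theorem:symmetries} follows, with $U_0$ the projection of the subset, by passing to common coverings. So we assume that
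\begin{gather}\label{eq:assumption}
\text{$Zu\ne0$ for every open subset of $Y$,}
\end{gather}
and derive a contradiction. Under this assumption {\it the map $Z$ is injective}. Indeed, a nonzero $\alpha\in\Omega$ satisfies $A\alpha=B\,\delta u$ with $B\ne0$, and $BZu\ne0$.

\begin{lemma}\label{lemma:P}
Let $\nu:=2m+n+2$. Locally, there are an operator $P=p_1\p+p_0+\ldots$ of order~$1$ and a nonzero operator $H$ such that
$$
\ord L(P)\le1-\nu,\qquad\ord L'(H)\le\ord H-\nu.
$$
\end{lemma}
\begin{proof}
Fix $k$. By Lemma~\ref{lemma:deformation}, $Z(D^k\theta)=D^kZ\theta\in\p M$. So for each $\sigma$ the vector $(Z_iD^k\theta)_i$ equals $\p\varphi+\psi$, where the rank of $\psi$ is at most a number $r$ independent of $\sigma$. The vectors $(c_i)$ of constants with $\sum c_i\psi_i=0$ form a subspace of codimension at most $r$. For each of them the map $\sum c_iZ_i$ satisfies the conditions of Lemma~\ref{lemma:hessian}, and the symbol of $\sum c_iZ_iu$ is $\sum c_i(Z_iu)_*$. Therefore, this subspace annihilates the $\sigma$-component of every coefficient of $L'(H_k)$ in order greater than $b$. These components thus have rank at most $r$, and we conclude that $\ord L'(H_k)\le b$.

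Choose two Hessians $H$, $H'$ with $\ord H'>\ord H\ge b+\nu$, and put $A:=H^{-1}H'$. By Equation~\eqref{eq:L prime}, $\ord L(A)\le\ord A-\nu$. By Equation~\eqref{eq:root}, we can take for $P$ the root of $A$ of order $1$.
\end{proof}

\begin{lemma}\label{lemma:constant}
Let $A=y+O(\p^{-1})$ be an operator on an open subset of $Y$ on which $P$ is defined. If $\ord L(A)\le-m-1$, then $y$ is a function of $t$.
\end{lemma}
\begin{proof}
Suppose that $\p y\ne0$. Let $s\in M$ be the coefficient of $\p$ in $S$. If an operator $B=J+O(\p^{-1})$ satisfies $\ord L(B)<0$, then $ZJ=s\,\p J$. This applies to $y$ as well, so $Z(\p y\,\delta J-\p J\,\delta y)=0$. Since $Z$ is injective, $dJ\wedge dy\wedge dt=0$. We have shown that
\begin{gather}\label{eq:invariants}
B=J+O(\p^{-1}),\quad\ord L(B)<0\quad\Longrightarrow\quad\text{locally $J=\varphi(y,t)$.}
\end{gather}

For a holomorphic function $\varphi(z,t)$ define, locally,
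$$
\varphi(A,t):=\frac1{2\pi\sqrt{-1}}\oint\varphi(z,t)(z-A)^{-1}dz,
$$
where the contour is a fixed small circle around the values of $y$. Each coefficient of $(z-A)^{-1}$ is a polynomial in $(z-y)^{-1}$ over $K$. So the integral is a finite sum of residues in each order, it commutes with $L$, and $\varphi(A,t)=\varphi(y,t)+O(\p^{-1})$. The formula $L((z-A)^{-1})=(z-A)^{-1}L(A)(z-A)^{-1}$ gives $\ord L(\varphi(A,t))\le-m-1$.

We now find functions $\varphi_i$ such that
$$
\tR:=\sum_{i=2-m}^1\varphi_i(A,t)P^i\qquad\text{satisfies}\qquad\ord(R-\tR)\le1-m.
$$
Note that $L$ sends each term of this sum to an operator of order at most $-m$. Suppose that the terms with indices greater than $i$ have been chosen, and that their sum $R'$ satisfies $\ord(R-R')\le i$. By Lemma~\ref{lemma:deformation}, $\ord L(R-R')\le1-m<i$. Hence \eqref{eq:invariants} applies to $B=(R-R')P^{-i}$ and provides $\varphi_i$.

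The operator $\tR=a\p+\ldots$ has precision $m$, and $\ord L(\tR)\le-m$. Let $\widetilde\theta$ be its obstruction. Since $\ord L(\nabla\tR)=\ord\nabla L(\tR)\le n-m-1$, both operators
$$
\tR^{m-n}\nabla\tR=a\widetilde\theta+O(\p^{-1}),\qquad[\tR,A]=a\,\p y+O(\p^{-1})
$$
satisfy the condition in~\eqref{eq:invariants}. Therefore, $\widetilde\theta=\varphi(y,t)\,\p y$ for some $\varphi$. This function is locally exact, which contradicts~\eqref{eq:not exact}.
\end{proof}

\subsection{End of the proof}

We have $\ord\nabla P\le n$ and $\ord L(\nabla P)\le n-\nu$. Subtract from $\nabla P$ terms $f_i(t)P^i$, one after another, starting with $i=n$. If the remainder $B$ has order at most~$i$ and $i\ge-m-1$, then $\ord L(BP^{-i})\le\max(n-\nu-i,-\nu)\le-m-1$. By Lemma~\ref{lemma:constant}, the process can be continued. We obtain
\begin{gather}\label{eq:nabla P}
\nabla P=f(t,P)+O(\p^{-m-2}),\qquad f(t,z)=\sum_{i=-m-1}^nf_i(t)z^i.
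\end{gather}

\medskip

{\it Case 1: $f_i=0$ for all $i\ge2$.} For a series $g=\sum_{i\le1}g_i(t)z^i$ the equation $g_t+fg_z=0$ is a triangular system of linear ODEs. It locally has a solution with $g_1\ne0$. By Equation~\eqref{eq:nabla P}, $\nabla\big(\sum_{i=-m}^1g_iP^i\big)$ has order at most $-m-1$. This contradicts the maximality of $m$.

\medskip

{\it Case 2: $f$ has degree $d\ge2$ in $z$.} Let us show by induction that the functions $\res P^k$, $k\le m-1$, are locally exact. They vanish for $k<-1$. For $k\ge-1$ put $j=k-d$. Since $P^j[\ell,P]$ is a commutator, Equation~\eqref{eq:nabla P} gives
\begin{gather}\label{eq:traces}
\res\left(D(P)P^j\right)\equiv f_d\res P^k+\sum_{i<d}f_i\res P^{i+j}.
\end{gather}
The last sum is exact by induction. If $j\ne-1$, the left-hand side is congruent to $\frac1{j+1}D\res P^{j+1}$, which is also exact because $j+1<k$.

If $j=-1$, the left-hand side equals $D(p_0/p_1)$. In this case $k\ge1$, so we already know that $\res P^{-1}=1/p_1$ is exact. Write the operator $H$ of Lemma~\ref{lemma:P} as $H=h\p^e+\ldots$. Then
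$$
P+H^{-1}P^\dagger H=2p_0+(e-1)\p p_1-p_1\frac{\p h}{h}+O(\p^{-1}).
$$
By Equation~\eqref{eq:L prime}, $L$ sends this operator to one of order at most $1-\nu$. By Lemma~\ref{lemma:constant}, its coefficient of order zero is a function $c_0(t)$. Hence
$$
\frac{2p_0}{p_1}=\frac{c_0(t)}{p_1}+\p\log\left(h\,p_1^{1-e}\right)
$$
is locally exact, and so is the left-hand side of Equation~\eqref{eq:traces}. This completes the induction.

\medskip

Next we construct an operator $A$ of order $0$ with $\ord([P,A]-1)\le-m-1$. Start with $A=0$, and suppose that $[P,A]-1=rP^{-i}+O(\p^{-i-1})$, where $r\in K$ and $0\le i\le m$. Then
$$
\frac r{p_1}=\res\left(([P,A]-1)P^{i-1}\right)\equiv-\res P^{i-1},
$$
so locally $r=p_1\p g$. Replacing $A$ by $A-gP^{-i}$ removes the term $rP^{-i}$. After $m+1$ steps we get the required operator $A=y+O(\p^{-1})$, and $p_1\p y=1$. Moreover, the operator
$$
[P,L(A)]=L([P,A]-1)-[L(P),A]
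$$
has order at most $-m-1$. As $M$ is torsion-free, the commutator with $P$ preserves the order of nonzero elements of $M((\p^{-1}))$. Therefore, $\ord L(A)\le-m-1$. This contradicts Lemma~\ref{lemma:constant}.

\medskip

Both cases are impossible, so assumption~\eqref{eq:assumption} is false. This completes the proof of Theorem~\ref{theorem:symmetries}.\qed


\section{B\"acklund transformations and pseudopotentials}

We now derive the two consequences announced in the introduction and consider an example.

\subsection{B\"acklund transformations}

Let $\cE'$ be the space associated with another scalar evolution equation, which may coincide with Equation~\eqref{eq:main}.

\begin{definition}[cf.~\cite{KV89,IM18}]
A {\it B\"acklund transformation} from $\cE'$ to $\cE$ is a covering $Y$ of~$\cE$ with a second system of coordinates $x',t',u'_i,w'$ that makes it a covering of $\cE'$, such that the pairs $\p,D$ and $\p',D'$ span the same distribution. Its {\it number of essential parameters} is the generic rank of the matrix $\big(\langle\delta u_i,\frac{\p}{\p w'^a}\rangle\big)$, $i\ge0$.
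\end{definition}

This number is the dimension of the family of solutions of Equation~\eqref{eq:main} obtained from a generic solution of the other equation. If $x'=x$ and $t'=t$, the matrix is the Jacobi matrix $(\p u_i/\p w'^a)$. A parameter such as $\lambda$ in the KdV example is one of the coordinates $w'^a$. B\"acklund transformations are composed by taking fibre products.

\begin{theorem}\label{theorem:backlund}
In the situation of Theorem~\ref{theorem:symmetries}, every B\"acklund transformation to $\cE$ that lies over $U_0$ has at most $N_0$ essential parameters. Consequently, if over every open subset of~$\cE$ there are B\"acklund transformations with arbitrarily many essential parameters, then Equation~\eqref{eq:main} is formally integrable.
\end{theorem}
\begin{proof}
The space $\Omega$ is the annihilator of the distribution. So it is the same for both structures, and it also has the basis $\delta'u'_i$, $\delta'w'^a$. Adjoin to $Y$ an invertible matrix $\Phi$ satisfying
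$$
\p'\Phi=X'_{w'}\Phi,\qquad D'\Phi=T'_{w'}\Phi.
$$
Define $K$-linear maps $Z_j$ on $\Omega$ by $Z_j(\delta'u'_i)=0$ and $Z_j(\delta'w'^a)=\Phi^a_j$. They commute with $\p'$ and~$D'$. The Lie derivative on $\Omega$ along a vector field of the distribution is $K$-linear in this field. Therefore, the maps $Z_j$ commute with $\p$ and $D$ as well, and $v_j:=Z_j(\delta u)$ are symmetries. Their Wronski matrix is
$$
\p^iv_j=Z_j(\delta u_i)=\sum_a\Big\langle\delta u_i,\frac{\p}{\p w'^a}\Big\rangle\Phi^a_j.
$$
Its rank is the number of essential parameters, and it is at most $N_0$ by Theorem~\ref{theorem:symmetries}.
\end{proof}

\begin{remark}
Suppose that the equation and an auto-transformation are given by algebraic functions. Then each component of each iterate is defined over the complement of a hypersurface, and its number of essential parameters is the same over all open sets. So in this case the theorem says: {\it if the iterates of an auto-transformation depend on an unbounded number of parameters, then the equation is formally integrable}.
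\end{remark}

\subsection{Hamiltonian equations}

If Equation~\eqref{eq:main} is Hamiltonian with respect to a nonzero $t$-independent differential operator $J$ with local coefficients, then (see e.g.~\cite[Chapter~7]{Olv93})
\begin{gather}\label{eq:Hamiltonian}
D(J)=\ell J+J\ell^\dagger.
\end{gather}
The coordinates $w^a$ of a covering are the {\it pseudopotentials} of Wahlquist and Estabrook. By Lemma~\ref{lemma:irreducible}, irreducibility means that none of them can be turned into a first integral by a local change of coordinates.

\begin{theorem}\label{theorem:hamiltonian}
In the situation of Theorem~\ref{theorem:symmetries}, suppose that a nonzero differential operator $J$ on $\cE$ satisfies Equation~\eqref{eq:Hamiltonian}. Then every irreducible covering over $U_0$ has rank at most $N_0+\ord J$.
\end{theorem}
\begin{proof}
Let $Y$ be an irreducible covering of rank $N$. Adjoin the rows $p_1,\ldots,p_N$ of a fundamental matrix of the system $\p p=-pX_w$, $Dp=-pT_w$. Equation~\eqref{eq:cosymmetry} gives cosymmetries $\gamma^1,\ldots,\gamma^N$ with $\gamma^j\delta u=\p(p_j\delta w-\alpha_j)$, where $\alpha_j\in K'[\p]\delta u$.

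Suppose that $\sum c_j\gamma^j=0$ for some constants $c_j$. The form $\sum c_j(p_j\delta w-\alpha_j)$ lies in the free module $K'\otimes_K\Omega=K'[\p]\xi$ and is killed by $\p$, so it is zero. Then $\sum c_jp_j=0$, and all $c_j$ vanish. Thus the family $\gamma^j$ has rank $N$. By Equation~\eqref{eq:Hamiltonian}, the functions $J\gamma^j$ are symmetries, and their rank is at least $N-\ord J$.
\end{proof}

\subsection{The generalized KdV equation}

Consider the Hamiltonian equation
\begin{gather}\label{eq:gKdV}
u_t=u_3+f(u)u_1.
\end{gather}
If $f'''=0$, it is the Airy, KdV, or Gardner equation, and these are classically integrable.

\begin{theorem}
If $f'''$ is not identically zero, then Equation~\eqref{eq:gKdV} has no formal recursion operator of precision $5$ in any covering. Hence every open set contains an open set over which the ranks of families of symmetries, the numbers of essential parameters of B\"acklund transformations, and the ranks of irreducible coverings are all bounded.
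\end{theorem}
\begin{proof}
Let $R=r_1\p+r_0+r_{-1}\p^{-1}+\ldots$ have precision $5$. The coefficients of $\p^3$, $\p^2$, and $\p$ in $\nabla R$ show that $r_1$ and $r_0$ are constants, and that $3r_{-1}=r_1f+xDr_1+c$ with $\p c=0$. The equality $\res\nabla R=0$ shows that $Dr_{-1}$ is exact. Hence $D(r_1f)=\p g$. In the covering $\p z=r_1f$, $Dz=g$ we have $f=\p(z/r_1)$. By Lemma~\ref{lemma:criterion}, applied to an open subset of $\cE$ with $\xi=\delta u$, the gradients $\gamma_k$ of $f$ are linearly dependent.

On the other hand, $\gamma_0=f'$ and $\ell^\dagger=-\p^3-f\p$. Equation~\eqref{eq:gradients} gives $(\gamma_{k+1})_*=\nabla'((\gamma_k)_*)-f'\p\gamma_k$, and by induction
$$
(\gamma_k)_*=(-3)^k\,(\p^kf'')\,\p^{2k}+\ldots.
$$
So the gradients have distinct orders and are independent, a contradiction. It remains to apply Theorems~\ref{theorem:symmetries}, \ref{theorem:backlund}, and~\ref{theorem:hamiltonian}, with $J=\p$.
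\end{proof}


\section{Expectation for non-Hamiltonian equations}

Theorems~\ref{theorem:symmetries} and~\ref{theorem:backlund} hold for every equation~\eqref{eq:main}. Theorem~\ref{theorem:hamiltonian} uses the operator $J$, but only to convert cosymmetries into symmetries. We believe that it is not needed.

\begin{expectation}
Suppose that the precision of formal recursion operators in coverings over an open set $U\subset\cE$ is bounded. Then, over a smaller open set, the ranks of families of cosymmetries are bounded, and hence so are the ranks of irreducible coverings.
\end{expectation}

We have not proved this statement. Lemma~\ref{lemma:orders} already bounds the orders of cosymmetries and of coverings. However, a cosymmetry does not define a derivation of the field of functions, so we have no counterpart of Lemma~\ref{lemma:deformation} for it.

\end{document}
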